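\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bdry}{\partial}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Finiteness and non-finiteness of the torsion]{Finiteness and non-finiteness of the torsion of a tight contact structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Giroux torsion of a tight contact 3-manifold is finite along every torus which has a dual torus, and that on a closed irreducible 3-manifold it can be positive along infinitely many pairwise non-isotopic tori.
\end{abstract}

\maketitle

In 1999, Giroux~\cite{Gi3} distinguished infinitely many tight contact structures on each torus bundle by measuring how much they twist across an incompressible torus. The resulting invariant, the torsion~\cite{Gi4}, governs the coarse classification of tight contact structures: Colin, Giroux and Honda~\cite{CGH} showed that a closed 3-manifold carries only finitely many of bounded torsion, up to isomorphism. Away from the manifolds where a classification is available, upper bounds on the torsion have come from covering spaces, which require universal tightness, or from Floer homology, which requires a nonzero contact invariant. This paper examines what can be said when the contact structure is only assumed to be tight.

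Given an embedded torus $T$ in a contact manifold $(M,\xi)$, the {\em torsion along $T$}, written $\Tor(M,\xi,T)$, is the supremum of the integers $n\geq 1$ for which
$$\bigl(T^2\times[0,1],\ \ker(\cos(2\pi nt)\,dx-\sin(2\pi nt)\,dy)\bigr)$$
embeds in $(M,\xi)$ with $T^2\times\{t\}$ isotopic to $T$. We call the image an {\em $n$-layer}, and the torsion is $0$ if there is none. Thus the torsion is a function on the set of isotopy classes of tori, and one can ask for two kinds of finiteness when $\xi$ is tight: are its values finite, and is its support finite? We say that two embedded tori are {\em dual} if they meet transversely in a single circle which is essential on both.

\begin{thm}[Finiteness Theorem]\label{finite}
Let $(M,\xi)$ be a closed tight contact 3-manifold and let $T,T'\subset M$ be dual tori. If $\Sigma$ is any convex torus isotopic to $T'$, with $\#\Gamma_\Sigma$ dividing curves, then
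$$\Tor(M,\xi,T)\leq \tfrac12\,\#\Gamma_\Sigma.$$
In particular, the torsion along $T$ is finite.
\end{thm}

For example, if a submanifold of $M$ is Seifert fibered over an orientable surface, then the torus over any nonseparating curve in that surface has a dual. No assumption is made on the rest of $M$.

The second question has a negative answer. Any closed oriented Seifert manifold with orientable base is obtained from an oriented circle bundle by surgery on $k$ fibers, with coefficients $-1/r_1,\dots,-1/r_k$ relative to the fibration framing, where $r_i\in\Q\cap(0,1)$.

\begin{thm}[Infinite Support Theorem]\label{infinite}
Let $M$ be such a Seifert manifold, with base of genus $g\geq1$ and $k\geq1$ singular fibers. Suppose that $(g,k)\neq(1,1)$ and $r_1<\frac12$. Then for every $n\geq 1$ there are a weakly symplectically fillable contact structure $\xi$ on $M$ and infinitely many pairwise non-isotopic tori $T\subset M$ with
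$$n\leq \Tor(M,\xi,T)\leq n+1.$$
\end{thm}

These manifolds are irreducible and these contact structures are tight. Reversing the orientation of $M$ replaces $r_i$ by $1-r_i$, so the condition $r_1<\frac12$ can be met for one orientation whenever some fiber has multiplicity at least $3$.

The finiteness of the torsion of a tight contact structure was raised by Giroux; see \cite[Section 1.B]{Gi4}. Colin~\cite{Co2} proved it for universally tight structures on closed irreducible manifolds, along tori which meet another incompressible torus essentially. Ghiggini and Honda~\cite{GH} proved it along $T$ when the twisted Ozsv\'ath--Szab\'o invariant is non-torsion; they also showed that this invariant vanishes as soon as some separating torus has positive torsion. Theorem~\ref{finite} needs neither hypothesis. It does not settle Giroux's question in general, since it says nothing about tori without a dual. Theorem~\ref{infinite} gives, to our knowledge, the first tight structures on closed irreducible manifolds whose torsion has infinite support. For universally tight structures on Seifert manifolds with hyperbolic base, the torsion is controlled by a multicurve in the base \cite{Gi5,Ma}; in our examples a singular fiber can be carried across that multicurve. The excluded case $(g,k)=(1,1)$ is the one classified by Ghiggini~\cite{Gh2}, whose surgery construction we follow.

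All contact structures below are cooriented, and positive unless stated otherwise. For convex surfaces, bypasses and nonrotative thickened tori we refer to \cite{Gi1,H1}. Convex tori are considered up to isotopy through convex tori, and Giroux flexibility is used without mention when gluing along them.

An $S^1$-invariant contact form on $S\times S^1$, where $S$ is an oriented surface and $S^1=\R/\Z$, can be written as $\beta+u\,d\theta$. Its {\em diagram} is the multicurve $G=\{u=0\}\subset S$, together with the signs of $u$ on $S\setminus G$. We use the following standard facts \cite{Lu,Gi5}. Two such forms which agree near $\bdry S$, and whose diagrams are isotopic rel boundary, define contact structures which are isotopic rel boundary. If $G$ is disconnected and one of its components bounds a disk, then the contact structure is overtwisted. The torus over a closed curve which meets $G$ transversely in $2d>0$ points is convex, with $2d$ dividing curves. Conversely, a convex torus $\Sigma$ with $2d$ dividing curves in a tight manifold has an $S^1$-invariant neighborhood over an annulus, whose diagram consists of $2d$ segments crossing the annulus. We call these segments the {\em strands} of $\Sigma$ and number them cyclically.

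The tool which lets us compare isotopic convex tori is the discretization of isotopies, due to Colin~\cite{Co1} and Honda~\cite{H3}. We combine it with the description of bypasses on a torus and of nonrotative layers in \cite[Sections 3.4 and 5.3]{H1}.

\begin{thm}[\cite{Co1,H1,H3}]\label{discrete}
Two isotopic convex tori in a tight contact manifold are joined by a finite sequence of convex tori in which consecutive terms cobound a thickened torus given by one bypass attachment. If one end of such a thickened torus has at least four dividing curves, then it is nonrotative. It is then $S^1$-invariant over an annulus, and its diagram consists of arcs, at least two of which cross the annulus.
\end{thm}

For $2d\geq4$, let $E_i$ be the $S^1$-invariant thickened torus whose diagram has $2d$ endpoints on one boundary circle, a boundary-parallel arc joining the endpoints $i$ and $i+1$, and $2d-2$ arcs which cross the annulus. Let $\Sigma$ be a convex torus with $2d$ strands. A {\em cap at $(i,i+1)$} on $\Sigma$ is an embedded copy of $E_i$, on either side of $\Sigma$, whose larger end is $\Sigma$. Its other end $\Sigma_1$ is isotopic to $\Sigma$ and has $2d-2$ strands. We call $\Sigma_1$ a {\em reduction} of $\Sigma$, and write $\Sigma\to\Sigma_1$.

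If $\Sigma$ is a boundary component of a contact manifold $Y$, we can also glue $E_j$ to $\Sigma$ from the outside, thereby joining the strands $j$ and $j+1$. The result is denoted $Y[j,j+1]$, and the added copy of $E_j$ is called a {\em template}. The technique of attaching templates is due to Honda~\cite{H2}.

\begin{lemma}\label{template}
Let $Y$ be tight, and let $E\subset Y$ be a cap at $(i,i+1)$ on a boundary torus. Then $Y[i,i+1]$ is overtwisted. On the other hand, $Y[i-1,i]$ and $Y[i+1,i+2]$ are contactomorphic to $\overline{Y\setminus E}$, and hence tight. The contactomorphism is the identity outside a small neighborhood of $E$ and the template, and it matches the boundary strands by following the diagram.
\end{lemma}

\begin{proof}
Consider the diagram of the union of $E$ with the template. In the first case it contains a circle which bounds a disk. In the other two cases the boundary-parallel arcs form a zigzag in a single arc. After straightening the zigzag, the union becomes an invariant collar of the new boundary torus of $\overline{Y\setminus E}$.
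\end{proof}

From now until the end of the proof of Lemma~\ref{minimal}, $(M,\xi)$ is closed and tight, and $Y$ denotes $M$ cut open along the convex torus $\Sigma$ under discussion. We call two convex tori {\em equivalent} if a contactomorphism of $M$ takes one to the other. Equivalent tori have the same number of strands, and their reductions correspond.

\begin{lemma}\label{insert}
Let $\Sigma\to\Sigma_1$ be given by a cap at $(i,i+1)$. Attach the template $E_{i+1}$ to $Y$ on the side of the cap and the template $E_i$ on the other side, and glue their free ends so that the strands other than $i,i+1,i+2$ run straight across. The result is contactomorphic to $(M,\xi)$, by a map taking the torus between the templates to $\Sigma_1$. The same holds with $E_{i-1}$ in place of $E_{i+1}$ and with the strands $i-1,i,i+1$. In particular, the equivalence class of $\Sigma_1$ depends only on the side and the position of the cap.
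\end{lemma}

\begin{proof}
If $E$ is the cap, then $M$ is the union of $\overline{Y\setminus E}$ and $E\cong E_i$. Replace the first piece by $Y[i+1,i+2]$ or $Y[i-1,i]$, using Lemma~\ref{template}.
\end{proof}

Let $S$ be the once-punctured torus obtained from an annulus $A$ by attaching a band from one boundary circle to the other. We say that $\Sigma$ has a {\em wall of width $m$} if its invariant neighborhood $A\times S^1$ extends to an $S^1$-invariant submanifold $S\times S^1\subset M$, whose diagram in the band consists of $m$ parallel arcs which close up $m$ consecutive strands of $\Sigma$ into $m$ parallel circles.

\begin{lemma}\label{exists}
If $T$ and $T'$ are dual and $\Tor(M,\xi,T)\geq n\geq2$, then $T'$ is isotopic to a convex torus which has a wall of width $2n-1$.
\end{lemma}

\begin{proof}
Take an $n$-layer along $T$, and choose linear coordinates $(y,\theta)$ on $T^2$ so that the $\theta$-circles are in the class of $T\cap T'$. The contact form is then $u(t)\,d\theta+v(t)\,dy$, where the vector $(u,v)$ makes $n$ full turns. Hence $u$ has $m=2n-1$ consecutive zeros $t_1<\dots<t_m$ in $(0,1)$. We can isotope $T'$ to a torus $\Sigma$ which meets the layer exactly in the annulus $\{y=0\}$. This annulus is transverse to the contact vector field $\bdry_y$, and the circles $\{t=t_j\}$ on it are Legendrian divides.

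Let $B\subset\Sigma$ be the annulus $\{t_1-\varepsilon\leq t\leq t_m+\varepsilon\}$. We apply \cite[Proposition 3.1]{H1} to the complement in $\Sigma$ of $\{t_1<t<t_m\}$, whose Legendrian boundary already has a standard collar. After a small perturbation away from $B$, the torus $\Sigma$ is convex, with a transverse contact vector field which equals $\bdry_y$ along $B$. Some of its dividing curves are $\theta$-circles in $B$, so by tightness all of them are parallel to these circles. Extend the circle action from $B$ to $\Sigma$ so that the dividing curves are orbits.

On the invariant neighborhood $\Sigma\times\R$ the contact form is $\beta+v\,dy$. After rescaling it away from $B$, we may assume that $v$ is $S^1$-invariant. For fixed $v$ the contact condition is convex in $\beta$, so we can deform $\beta$ linearly to its average over $S^1$. Moser's argument turns this deformation into an $\R$-equivariant isotopy which is the identity over $B$. There is room for this isotopy, since lengthening the invariant neighborhood of $\Sigma$ does not change $(M,\xi)$ up to isotopy. We obtain an $S^1$-invariant neighborhood of $\Sigma$ whose circle action agrees with that of the layer over $B$. Its union with the part $\{t_1-\varepsilon\leq t\leq t_m+\varepsilon\}$ of the layer is the required wall.
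\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose that $\Tor(M,\xi,T)\geq n$. We have to show that every convex torus isotopic to $T'$ has at least $2n$ dividing curves. This is clear for $n\leq1$, so let $n\geq2$.

Start with the convex torus given by Lemma~\ref{exists}, and take reductions for as long as possible. We arrive at a convex torus $\Sigma_0$, isotopic to $T'$, which has no cap on either side. Lemma~\ref{wall} below shows that a wall of odd width at least $3$ survives every reduction. Hence $\Sigma_0$ has at least $2n-1$ strands, and therefore at least $2n\geq4$, since the number of strands is even. By Lemma~\ref{minimal}, no convex torus isotopic to $\Sigma_0$ has fewer.
\end{proof}

\begin{lemma}\label{wall}
If $\Sigma$ has a wall of odd width $m\geq3$ and $\Sigma\to\Sigma_1$, then $\Sigma_1$ has a wall of width $m$.
\end{lemma}

\begin{proof}
Number the strands so that the wall consists of $1,\dots,m$. In $Y$ the wall becomes $m$ parallel arcs, running from one boundary torus, which we call lower, to the other, which we call upper. Subscripts $-$ and $+$ indicate whether a template is attached to the lower or the upper torus. We will use the following observation.
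\begin{itemize}
\item[($*$)] For $1\leq j<m$, the manifold $Y[j,j+1]_-$ has a cap at $(j,j+1)$ on its upper torus.
\end{itemize}
Indeed, the template joins the arcs $j$ and $j+1$ into one arc with both ends on the upper boundary circle. This arc cuts off a disk whose interior misses the diagram, and the cap lies over a neighborhood of the union of that disk with the upper circle.

We first show that no cap on $\Sigma$ is at $(j,j+1)$ with $1\leq j<m$. Since $m\geq3$, we may assume by symmetry that the cap is on the lower torus and that $j+2\leq m$. By Lemma~\ref{template}, $Y[j+1,j+2]_-$ is tight. By ($*$) and a second application of Lemma~\ref{template}, so is
$$Z=Y[j+1,j+2]_-[j,j+1]_+.$$
Compare it with
$$Z'=Y[j,j+1]_-[j+1,j+2]_+.$$
In both manifolds the arcs $j,j+1,j+2$ are joined into a single zigzag, and the two zigzags straighten to the same arc. The diagrams are therefore isotopic rel boundary, and the contact structures agree outside the $S^1$-invariant region. Hence $Z$ and $Z'$ are contactomorphic. But $Z'$ contains $Y[j,j+1]_-$, which is overtwisted by Lemma~\ref{template}, a contradiction.

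Next, there is no cap at $(0,1)$ or $(m,m+1)$. By symmetry, it is enough to consider a cap $E$ at $(0,1)$ on the lower torus. Lemma~\ref{template} gives a contactomorphism from $Y[1,2]_-$ to $\overline{Y\setminus E}$ which is the identity near the upper torus. It follows from ($*$) that $Y$ has a cap at $(1,2)$ on the upper torus, which we have just excluded.

Thus the cap which defines $\Sigma_1$ is at $(i,i+1)$ for two strands outside the wall. The strands outside the wall are consecutive, and their number is odd, so there are at least three of them. Hence one of $i-1$ and $i+2$ is also outside the wall. In the corresponding model of $(M,\Sigma_1)$ from Lemma~\ref{insert}, the strands $1,\dots,m$ run straight across the two templates, and they form a wall for $\Sigma_1$.
\end{proof}

\begin{lemma}\label{minimal}
Let $\Sigma_0$ be a convex torus with at least four strands and no cap. Then every convex torus isotopic to $\Sigma_0$ has at least as many strands as $\Sigma_0$.
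\end{lemma}

\begin{proof}
We claim that if $\Sigma$ has at least six strands, $\Sigma\to\Sigma_1$ and $\Sigma\to\Sigma_2$, then either $\Sigma_1$ and $\Sigma_2$ are equivalent, or they have equivalent reductions. Let the two caps be $E$ at $(i,i+1)$ and $E'$ at $(j,j+1)$. Note that they may intersect each other.

Suppose first that they are on the same side of $\Sigma$. If $i=j$, then Lemma~\ref{insert} applies. If $j=i\pm1$, then $Y[j,j+1]$ is both tight and overtwisted by Lemma~\ref{template}, which is absurd. Otherwise the two pairs of strands are disjoint. Since there are at least six strands, one of $i-1$ and $i+2$, say $i+2$, is different from $j$ and $j+1$. Then the union of $E'$ with the template in $Y[i+1,i+2]$ contains a cap on the free end, at the strands $j,j+1$. By Lemma~\ref{template}, $\Sigma_1$ has a cap at these strands inside $\overline{Y\setminus E}$; call its other end $\Sigma_3$. The region between $\Sigma$ and $\Sigma_3$ is $S^1$-invariant, with two boundary-parallel arcs, at $(i,i+1)$ and $(j,j+1)$. Removing them in the opposite order gives $\Sigma\to\Sigma_2'\to\Sigma_3$, and $\Sigma_2'$ is equivalent to $\Sigma_2$ by Lemma~\ref{insert}.

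Now suppose that the caps are on opposite sides. The contactomorphism $Y[i+1,i+2]\to\overline{Y\setminus E}$ takes $E'$ to a cap with the same side and position, which is disjoint from $E$ in $Y$. By Lemma~\ref{insert} we may replace $E'$ with this cap. Then $E\cup E'$ is an embedded $S^1$-invariant thickened torus in $M$, with ends $\Sigma_1$ and $\Sigma_2$. If $i=j$, it is overtwisted, which is impossible. If $j=i\pm1$, its diagram straightens, so $\Sigma_1$ and $\Sigma_2$ are equivalent. Otherwise its diagram has one boundary-parallel arc at each end, and a torus between these two arcs is a reduction of both $\Sigma_1$ and $\Sigma_2$. This proves the claim.

Let $\mathcal S$ be the set of convex tori from which a chain of reductions, possibly empty, leads to a torus equivalent to $\Sigma_0$. If $\Sigma\to\Sigma_1$ and $\Sigma_1\in\mathcal S$, then clearly $\Sigma\in\mathcal S$. We prove the converse by induction on the number of strands. Let $\Sigma\in\mathcal S$ and $\Sigma\to\Sigma_1$. Since $\Sigma_0$ has no cap, $\Sigma$ is not equivalent to $\Sigma_0$. So it has a reduction $\Sigma_2\in\mathcal S$, and at least six strands. By induction all reductions of $\Sigma_2$ lie in $\mathcal S$, and the claim gives $\Sigma_1\in\mathcal S$.

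Finally, join $\Sigma_0$ to an isotopic convex torus by a sequence as in Theorem~\ref{discrete}. If one term lies in $\mathcal S$, it has at least four strands, so the thickened torus leading to the next term is nonrotative. Removing the boundary-parallel arcs of its diagram one at a time gives chains of reductions from its two ends to a common torus. Hence the next term also lies in $\mathcal S$. So does the last one, and the lemma follows.
\end{proof}

We turn to Theorem~\ref{infinite}. Let $\pi\colon V\to F$ be an oriented circle bundle over a closed oriented surface of genus $g\geq1$, and write $F_p=\pi^{-1}(p)$. Fix an annular neighborhood $A=[-2,2]\times S^1$ of a nonseparating curve in $F$, with coordinates $(x,y)$, and a trivialization of $V$ over $A$. Diagrams are defined on $F$ just as before. The next lemma combines Giroux's filling argument for the 3-torus~\cite{Gi2} with the semi-filling construction of \cite{ET}.

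\begin{lemma}\label{fill}
For every $n\geq1$ there is a weakly fillable $S^1$-invariant contact structure $\xi_0$ on $V$ which is given over $A$ by a form $u(x)\,d\theta+v(x)\,dy$, and whose diagram $G$ consists of $2n+2$ circles $\{x=\mathrm{const}\}$ in $A$.
\end{lemma}

\begin{proof}
Any 2-form on $F$ with the correct integral is the curvature of a connection on $V$. Hence there are connection forms $\lambda_\pm$, equal to $d\theta+v_\pm(x)\,dy$ over $A$, whose curvature has sign $\pm$ outside $\{|x|<\frac12\}$. The form $u\,d\theta+v\,dy$ is a positive (resp.\ negative) contact form when $(u,v)$ turns counterclockwise (resp.\ clockwise). Over $A'=\{|x|\leq1\}$, replace the path $(1,v_+)$ by one which agrees with it near the endpoints, turns counterclockwise, and crosses the axis $u=0$ exactly $2n+2$ times. This gives a positive contact form $\alpha_+$, and we set $\xi_0=\ker\alpha_+$. In the same way $\lambda_-$ gives a negative contact form $\alpha_-$.

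Let $h(x)\geq0$ be supported in the interior of $A$ and positive on $A'$, and set $\alpha_\pm^K=\alpha_\pm+Kh\,dx$. These forms are contact for all $K$, since $dx\wedge d\alpha_\pm=0$ over $A$. In particular, $\ker\alpha_+^K$ is isotopic to $\xi_0$. As $A$ is nonseparating, $dy$ extends to a closed 1-form $\eta$ on $F$. Let $\sigma$ be an area form on $F$ and $\lambda$ a connection form equal to $d\theta$ over $A$. Then $\omega=\eta\wedge\lambda+C\sigma$ is a closed 2-form on $V$, and
$$\alpha_\pm^K\wedge\omega=\alpha_\pm\wedge\eta\wedge\lambda+C\,\alpha_\pm(\bdry_\theta)\,\sigma\wedge\lambda+Kh\,dx\wedge dy\wedge d\theta.$$
Outside $A'$ we have $\alpha_\pm(\bdry_\theta)=1$, so this is positive there for large $C$. It is then positive everywhere for large $K$.

For small $\varepsilon>0$, the form $\omega+\varepsilon\,d(s\alpha_+^K)$ is therefore symplectic on $[-1,1]\times V$, and both boundary components $(V,\ker\alpha_+^K)$ and $(-V,\ker\alpha_-^K)$ are weakly convex. The second can be capped off by \cite{El,Et}.
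\end{proof}

For $p\in G$ the fiber $F_p$ is Legendrian, with twisting number $0$ relative to the fibration. Let $L_p$ be the result of stabilizing $F_p$ once positively and once negatively, over a small disk around $p$. For the 3-torus, the following lemma is contained in \cite[Proposition 5.5]{Gh1}.

\begin{lemma}\label{slide}
Let $\gamma\subset F$ be an embedded arc which meets $G$ exactly in its endpoints $p$ and $q$, transversely, and let $D$ be a thin open disk around $\gamma$. Then $L_p$ and $L_q$ are Legendrian isotopic in $\pi^{-1}(D)$.
\end{lemma}

\begin{proof}
Write the contact form over $D$ as $\beta+u\,d\theta$. After changing its sign if necessary, we have $u>0$ on the open disk $D_+\subset D\setminus G$ which contains the interior of $\gamma$. Over $D_+$ the contact structure is $\ker(d\theta+\beta/u)$, and $d(\beta/u)$ is an area form. A suitably oriented embedded circle in $D_+$ lifts to a Legendrian knot homotopic to the fiber exactly when it encloses area $1$.

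Near $p$ we can write $\beta=f\,dz$ with $f>0$ and $z(p)=0$. Then $z$ and $w=u/f$ are coordinates, and $\xi_0=\ker(dz+w\,d\theta)$. Legendrian knots are described by fronts in the $(\theta,z)$-cylinder, with $w=-dz/d\theta$, and the scalings $(z,w)\mapsto(\varepsilon z,\varepsilon w)$ bring any isotopy of fronts into our neighborhood. One of the two stabilizations of $F_p$ has a sawtooth front: its two cusps are at the top and the bottom, both branches have negative slope, and at each intermediate height the short branch is the steeper one. This knot lies in $\{w>0\}$ and projects to an embedded circle $\ell_p\subset D_+$, necessarily of area $1$. The same local model at $q$ gives a circle $\ell_q\subset D_+$, which lifts to the stabilization of $F_q$ of the same sign.

The area form equals $dz\wedge dw/w^2$ near $p$, so $D_+$ has infinite area and is symplectomorphic to the standard plane. Hence $\ell_p$ and $\ell_q$ are isotopic through embedded circles of area $1$. Lifting this isotopy shows that the two stabilized fibers are Legendrian isotopic. It remains to stabilize both with the opposite sign.
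\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
Let $V$ be the circle bundle from which $M$ is obtained, with the contact structure $\xi_0$ of Lemma~\ref{fill}. Number the circles of $G$ as $G_1,\dots,G_{2n+2}$ in the order of increasing $x$, and choose distinct points $p_1,\dots,p_k\in G_1$. The knot $L_{p_1}$ has twisting number $-2$. Perform contact $(2-1/r_1)$-surgery on $L_{p_1}$ and contact $(-1/r_i)$-surgery on $F_{p_i}$ for $i\geq2$. The result is a contact structure $\xi$ on $M$. Because $r_1<\frac12$, all the coefficients are negative, so these surgeries can be realized by Legendrian surgeries \cite{DG}. These preserve weak fillability \cite{EH}, so $\xi$ is weakly fillable.

Let $F^\circ=F\setminus\{p_2,\dots,p_k\}$. Consider a point $q\in G\cap F^\circ$ and a simple closed curve $a\subset F^\circ\setminus\{q\}$, and take $L_q$ over a disk which misses $a$. Call the pair $(q,a)$ {\em good} if $\pi^{-1}(F^\circ)\setminus L_q$ contains an $n$-layer whose tori are isotopic to $\pi^{-1}(a)$ in $\pi^{-1}(F^\circ)\setminus L_q$. Since $L_q$ can be shrunk towards $F_q$ by a Legendrian isotopy, this depends only on the isotopy class of $a$ in $F^\circ\setminus\{q\}$. The region between $G_2$ and $G_{2n+2}$ is covered by an $n$-layer, so $(p_1,c)$ is good for $c=G_2$.

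Suppose that $(q,a)$ is good, and let $\gamma\subset F^\circ$ be an arc from $q$ to $q'$ as in Lemma~\ref{slide}. By pushing $a$ along $\gamma$ and off the end $q'$, we may assume that $a$ misses the disk $D\subset F^\circ$. Lemma~\ref{slide} gives a contactomorphism which is supported in $\pi^{-1}(D)$ and takes $L_q$ to $L_{q'}$. It fixes $\pi^{-1}(a)$, so $(q',a)$ is good. In other words, pushing the marked point along $\gamma$ preserves goodness.

Now let $b\subset F^\circ$ be a simple closed curve through $p_1$ which meets $A$ in a single segment $\{y=\mathrm{const}\}$. It is cut by $G$ into $2n+2$ arcs of the above kind. Pushing $p_1$ once around $b$ gives the mapping class $\phi=\tau_{b_+}\tau_{b_-}^{-1}$ of $F\setminus\{p_1,\dots,p_k\}$, where $b_\pm$ are the two pushoffs of $b$ and $\tau$ denotes a Dehn twist \cite[Section 4.2]{FM}. We conclude that $(p_1,c_j)$ is good for all $j\geq0$, where $c_j=\phi^j(c)$.

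Represent $c_j$ by a curve which stays away from the surgery region, and let $T_j\subset M$ be the torus over it. The radial contact vector field of a standard neighborhood of a Legendrian knot, cut off just outside that neighborhood, pushes any compact set disjoint from the knot out of the neighborhood. Applying this to the $n$-layer and to the isotopy from its tori to $\pi^{-1}(c_j)$, we find that both survive the surgeries. Hence $\Tor(M,\xi,T_j)\geq n$. On the other hand, $\phi$ preserves $b_+$, so $c_j$ meets $b_+$ once. The torus over $b_+$ is thus dual to $T_j$, and it is convex with $2n+2$ dividing curves. Theorem~\ref{finite} gives $\Tor(M,\xi,T_j)\leq n+1$.

Since $(g,k)\neq(1,1)$, the curves $b_+$ and $b_-$ are not isotopic in $F\setminus\{p_1,\dots,p_k\}$. Ivanov's estimate for the geometric intersection number under a product of commuting Dehn twists \cite[Lemma 4.2]{Iv} therefore gives, for $j\geq 2$,
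$$i(\phi^j(c),c)\ \geq\ (j-2)\bigl(i(c,b_+)^2+i(c,b_-)^2\bigr)=2(j-2).$$
Hence any two of $c_0,c_3,c_6,\dots$ have positive intersection number in the punctured surface. By Lemma~\ref{distinct} below, the tori $T_0,T_3,T_6,\dots$ are pairwise non-isotopic.
\end{proof}

\begin{lemma}\label{distinct}
If $a$ and $a'$ are nonseparating simple closed curves in $F\setminus\{p_1,\dots,p_k\}$ with $i(a,a')>0$, then the tori over $a$ and $a'$ are not isotopic in $M$.
\end{lemma}

\begin{proof}
The quotient of $\pi_1(M)$ by the regular fiber is a cocompact Fuchsian group $\Delta$, with $\mathbb H^2/\Delta=F$ and cone points $p_i$. The fundamental group of the torus over $a$ maps onto the infinite cyclic group generated by $a$. If the two tori were isotopic, the lines in $\mathbb H^2$ which cover $a$ and those which cover $a'$ would thus have the same pairs of endpoints. No two of these pairs are linked, since the lifts of $a$ are disjoint.

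Put $a$ and $a'$ in minimal position in the punctured surface. If a lift of $a$ met a lift of $a'$ twice, there would be an innermost bigon in $\mathbb H^2$. Its stabilizer preserves the orientation and each of the two sides, so it is trivial. The bigon would then project to a bigon containing no $p_i$, contrary to minimality. Hence some lift of $a$ crosses some lift of $a'$ exactly once. These two lines have no common endpoint, since otherwise they would be invariant under a common translation and would meet infinitely often. So their endpoints are linked, a contradiction.
\end{proof}

\end{document}
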